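\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[An exponentially accurate smoke ring flow]{An exponentially
accurate doubly discrete smoke ring flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinkall, Springborn and Wei{\ss}mann discretised the smoke ring flow by
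Darboux transformations of closed polygons. We attach a twist to each
edge and take edge lengths, twists and Darboux parameters from the zeros
of a Pad\'e approximant of the exponential function. The evolution keeps
its Lax pair and its conservation laws. We prove that for every real
analytic closed curve and every finite time interval, polygons with $N$
vertices then determine the smooth flow with error $O(e^{-cN})$. Up to
the value of $c$, no method storing $O(N)$ numbers that depend
continuously on the curve can do better.
\end{abstract}

\maketitle

\section{Introduction}

To leading order, a thin vortex filament parametrised by arc length moves
by the \emph{smoke ring flow}
\begin{equation}\label{flow}
\dot\gamma=\gamma'\times\gamma''.
\end{equation}
Discretisations of this equation are of interest in several fields.

\medskip\noindent\textbf{Differential geometry.}
Equation~\eqref{flow} is integrable \cite{Hasimoto,LP}. Hoffmann
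\cite{Hoffmann} found an integrable discrete-time version for equilateral
polygons, whose steps are Darboux transformations; see \cite{HIKMO} for
another. Pinkall, Springborn and Wei{\ss}mann \cite{PSW} extended
Hoffmann's evolution to arbitrary closed polygons, gave its Lax pair, and
indicated by a formal expansion that \eqref{flow} is its continuum limit.
The structure of such maps has since been studied in depth
\cite{TT,BLPT,Izosimov,HSS}.

\medskip\noindent\textbf{Numerical analysis.}
Integrable lattice schemes are usually of low order. The approximation
theorems of \cite{BMS} are an example, and so is the second order scheme
of \cite{KG}, which applies a map of the above kind to the
Maxwell--Bloch equations. Convergent integrators for \eqref{flow} that
are aimed at rough data, rather than at a discrete Lax pair, are given in
\cite{BaMS}. Spectral accuracy has been obtained for the Benjamin--Ono and
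related equations from explicit solution formulas \cite{ACD}. We know of
no integrable lattice scheme for \eqref{flow} that has been shown to
converge exponentially.

\medskip\noindent\textbf{Computer graphics.}
The purpose of the scheme in \cite{PSW} is to represent thin filaments
with few vertices. This raises the question of how accurate an integrable
evolution of polygons with $N$ vertices can be.

\medskip
The aim of this paper is to answer that question for analytic curves. We
divide the curve into cells of length at most $h$ and represent each cell
by $p$ twisted edges. A time step of size $\tau$ consists of $2p$ Darboux
transformations. For $p=1$ this is the double Darboux step of \cite{PSW}.
For $p\ge2$ and $h^2\le p\tau\le h$ we prove that the error at the cell
boundaries is at most
\[
(Ch)^{2p}\,\tau^{-3/2},\qquad\text{with $C$ independent of $p$}
\]
(Theorem~\ref{main}). Every other point of the curve can be recovered
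from the polygon with the same accuracy. Fixing $p$ gives schemes of
arbitrarily high order. Fixing $h$ and increasing $p$ gives the error
$O(e^{-cN})$, and this rate is optimal. As in \cite{PSW}, integrable
means that there is a Lax pair with a spectral parameter.

The algebra that we use is known. Quaternionic edges with a real part,
their Lax pair and their permutability appear in \cite{Schief,HSS}. That a
Darboux transformation shifts all times of a hierarchy by powers of its
parameter goes back to Miwa \cite{Miwa}. For linear boundary value
problems, grids taken from Pad\'e approximants are known to give
exponential convergence at selected nodes \cite{DK,GDV}. What is new here
is the resulting nonlinear scheme and its analysis, above all the
stability and consistency estimates that are uniform in $p$.

Section~\ref{curves} collects facts about analytic curves. In
Section~\ref{polygons} we define the Darboux transformation of twisted
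polygons and prove that it is stable. Section~\ref{smooth} treats its
smooth counterpart, which supplies the comparison solutions. In
Section~\ref{pade} we choose the parameters, and in
Section~\ref{algorithm} we state the algorithm and prove the error bound.

\section{Smoke Ring Flow of Analytic Curves}\label{curves}

We regard $\R^3$ as the imaginary quaternions and $\C$ as
$\R+\R i\subset\H$. The vector part of $a\in\H$ is $\vect a$. A
\emph{framed curve} is a closed curve $\gamma$ of length $L$, parametrised
by arc length $x\in\R$, together with unit quaternions $F(x)$ such that
\[
T:=\gamma'=FiF^{-1},\qquad F'=Fjq,\qquad q(x)\in\C.
\]
The curvature is $2|q|$, and $q$ is periodic up to a constant phase
factor. For $f=\sum_\kappa f_\kappa e^{i\kappa x}$ with real frequencies
$\kappa$, put
\[
|f|_\sigma=\sum e^{\sigma|\kappa|}|f_\kappa|,\qquad
\norm f_\sigma=\sum(1+|\kappa|)e^{\sigma|\kappa|}|f_\kappa| .
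\]
Both are Banach algebra norms, and
\begin{equation}\label{tame}
\norm{fg}_\sigma\le\norm f_\sigma|g|_\sigma+|f|_\sigma\norm g_\sigma .
\end{equation}
The norm of a vector field $Y$ along $\gamma$ is that of $Y^F=F^{-1}YF$.
Note that $(Y')^F=(Y^F)'+2(jq)\times Y^F$. We compare framed curves by
\[
\Delta(\gamma,\hat\gamma)=\sup|\gamma-\hat\gamma|+\sup|F-\hat F|
+\norm{q-\hat q}_0 .
\]

The fields of the filament hierarchy \cite{LP} are $X_0=T$ and
\begin{equation}\label{rec}
X_{n+1}=-\tfrac12T\times X_n'
-\tfrac12\sum_{\nu=1}^n\pair{X_\nu,X_{n+1-\nu}}\,T .
\end{equation}
The formal series $X=\sum\zeta^nX_n$ satisfies $\pair{X,X}=1$ and
$\zeta X'-2T\times X=\varphi T$ for a scalar series $\varphi$. The scalar
product with $X$ shows $\varphi=0$, so $X_n'=2T\times X_{n+1}$. One
computes $X_1^F=-jq$ and $X_2^F=-\frac12(jiq'+i|q|^2)$. Translation of
the parameter and the smoke ring flow act on framed curves by
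\begin{align}
&\dot\gamma=X_0,&&\dot F=-X_1F,&&j\dot q=-(X_1')^F=jq',\label{shift}\\
&\dot\gamma=-2X_1,&&\dot F=2X_2F,&&j\dot q=2(X_2')^F
=-ji(q''+2|q|^2q).\label{nls}
\end{align}
The last equation is Hasimoto's nonlinear Schr\"odinger equation. Smooth
closed curves have global smooth solutions \cite{Koiso}. Analyticity
persists as well, by an argument of Levermore and Oliver \cite{LO} that
we recall.

\begin{prop}\label{analytic}
If $\gamma(\cdot,0)$ is real analytic and $t_*>0$, there are $\sigma,M>0$
such that
\begin{equation}\label{hyp}
\norm{q(\cdot,t)}_\sigma\le M\qquad(0\le t\le t_*).
\end{equation}
\end{prop}

\begin{proof}
Conservation of mass and energy bounds the $H^1$ norm of $q$ over a
period, so $|q|_0\le K$ for all $t$. Choose $\sigma(0)>0$ with
$f_0=|q(\cdot,0)|_{\sigma(0)}<\infty$. With the subadditive weight
$w=\min(|\kappa|,\Lambda)$, let $f=\sum e^{\sigma(t)w}|q_\kappa|$ and
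$g=\sum we^{\sigma(t)w}|q_\kappa|$. From \eqref{nls} and
$e^y\le e+ye^y$ for $y\ge0$ we get
$\dot f\le2eK^3+(\dot\sigma+6\sigma f^2)g$. If
$\dot\sigma=-6\sigma(1+f_0+2eK^3t)^2$, then $f\le f_0+2eK^3t$. Let
$\Lambda\to\infty$ and take $\sigma=\sigma(t_*)/2$.
\end{proof}

From now on we fix a solution satisfying \eqref{hyp}. The letter $C$
denotes constants that depend only on $L,\sigma,M,t_*$ and may change
from line to line. They never depend on $p$ or on the step sizes.

\begin{lem}\label{gevrey}
If $\norm q_\sigma\le4M$, then $\norm{X_n}_0\le(Cn)^n$ for all $n\ge1$.
\end{lem}

\begin{proof}
For $\nu\le n$ put $\sigma_\nu=\sigma(1-\nu/n)$ and
$c_\nu=n^{-\nu}\norm{X_\nu}_{\sigma_\nu}$. Since
$\norm{Y'}_{\sigma_{\nu+1}}\le Cn\norm Y_{\sigma_\nu}$, equation
\eqref{rec} gives
$c_{\nu+1}\le Cc_\nu+C\sum_{\mu=1}^\nu c_\mu c_{\nu+1-\mu}$. Hence the
$c_\nu$ with $\nu\ge1$ are bounded by the Taylor coefficients of the
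solution $B(\lambda)$ of $B=C\lambda(1+B)+CB^2$ with $B(0)=0$. This
solution is holomorphic near $0$.
\end{proof}

\section{Darboux Transformation of Twisted Polygons}\label{polygons}

A \emph{twisted polygon} is a closed polygon $P_\nu$, $\nu\in\Z/N\Z$,
with a real number $\rho_\nu$ attached to each edge. We write
\[
P_{\nu+1}-P_\nu=s_\nu T_\nu,\qquad |T_\nu|=1,\quad s_\nu>0,\qquad
b_\nu=\rho_\nu+s_\nu T_\nu ,
\]
and call the complex number $\rho_\nu+is_\nu$ the \emph{label} of the
edge.

\begin{definition}
Let $\zeta=r\pm il$ with $l>0$. A \emph{Darboux transform} of $P$ with
parameter $\zeta$ is a closed polygon $\tilde P_\nu=P_\nu\pm lE_\nu$,
$|E_\nu|=1$, with the same twists, such that $a_\nu=r\pm lE_\nu$
satisfies
\begin{equation}\label{lax}
(1+\lambda b_\nu)(1+\lambda a_{\nu+1})
=(1+\lambda a_\nu)(1+\lambda\tilde b_\nu)\qquad\text{for all }\lambda\in\R .
\end{equation}
\end{definition}

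Equation~\eqref{lax} gives
$(a_\nu-b_\nu)a_{\nu+1}=a_\nu(a_\nu-b_\nu)$. For the upper sign this is
the Darboux equation of \cite{PSW} with its twist parameter $r$ replaced
by $r-\rho_\nu$. The lower sign gives the reverse transformation. The
invariants of \cite{PSW} carry over.

\begin{thm}[Lax pair]\label{laxthm}
Darboux transformations preserve the labels, the conjugacy class of
$H(\lambda)=(1+\lambda b_0)\cdots(1+\lambda b_{N-1})$ for each
$\lambda\in\R$, and the corrected area vector
$A=\frac12\sum P_\nu\times P_{\nu+1}-\frac12\sum\rho_\nu s_\nu T_\nu$.
\end{thm}

\begin{proof}
Taking norms in \eqref{lax} gives $|\tilde b_\nu|=|b_\nu|$. Iterating
\eqref{lax} gives $H(1+\lambda a_0)=(1+\lambda a_0)\tilde H$. The
coefficient of $\lambda$ in $H$ and in $\tilde H$ is the real number
$\sum\rho_\nu$. Therefore the coefficients of $\lambda^2$ agree, and their
vector part is $2A$.
\end{proof}

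To solve \eqref{lax}, let $a,b\in\H$ and $c=a-\bar b\ne0$. Then $c$
commutes with $a+b$, and $cba=abc$. So the \emph{swap}
$(a,b)\mapsto(cbc^{-1},cac^{-1})$, which is an involution, preserves
$(1+\lambda a)(1+\lambda b)$. For the upper sign we solve \eqref{lax} by
swapping $(b_\nu,a_{\nu+1})$ into $(a_\nu,\tilde b_\nu)$. For the lower
sign we swap $(\bar a_\nu,b_\nu)$ into $(\tilde b_\nu,\bar a_{\nu+1})$.
Thus the vector $E$ sweeps around the polygon, backwards in the first case
and forwards in the second. In both cases, passing an edge with label
$\rho+is$ acts on directions by
\begin{equation}\label{pass}
(T,E)\mapsto(T^+,E^+)=(cTc^{-1},cEc^{-1}),\qquad c=\varrho+sT+lE,
\end{equation}
where $\varrho=\pm(\rho-r)$. With $e=\varrho+sT$ we have
\begin{equation}\label{moeb}
E^+(l-eE)=e+lE .
\end{equation}
So $E\mapsto E^+$ is a M\"obius transformation of $S^2$, or a constant map
if $\varrho=0$ and $l=s$. The same alternative holds for the return map of
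a full sweep. The return map therefore has at most one fixed point at
which its derivative has norm less than $1$. If there is one, we call the
corresponding Darboux transform \emph{principal}.

The next lemma shows that \eqref{pass} is an isometry up to an error
\emph{quadratic} in the angle between $T$ and $E$.

\begin{lem}\label{quad}
Let $d^2=\varrho^2+(s+l)^2$ and $|T-E|\le\theta\le\frac13$. Then
$|T^+-T|$ and $|E^+-E|$ are at most $3\theta$, and the differential of
\eqref{pass} satisfies
\begin{gather}
|\delta E^+|\le\Big(1-\frac{sl}{d^2}\Big)|\delta E|+\frac{3s}d|\delta T|,
\label{contract}\\
s|\delta T^+|^2+l|\delta E^+|^2\le s|\delta T|^2+l|\delta E|^2
+C\theta^2s\Big(|\delta T|^2+\frac{l^2}{d^2}|\delta E|^2\Big).
\label{energy}
\end{gather}
\end{lem}

\begin{proof}
Put $W=sT+lE$ and $D=T-E$. Then $|c|^2=d^2-sl|D|^2\ge\frac{35}{36}d^2$.
Hence $|E^+-E|=2|W\times E|/|c|\le3\theta$, and likewise for $T$.

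If only $T$ varies, $|\delta E^+|\le2s|\delta T|/|c|$. If only $E$
varies, \eqref{moeb} gives $\delta E^+(l-eE)=(l+E^+e)\,\delta E$, so
\[
\frac{|\delta E^+|^2}{|\delta E|^2}
=\frac{d^2-4sl+sl|T-E^+|^2}{d^2-sl|D|^2}
\le1-\frac{sl(4-17\theta^2)}{d^2}\le1-\frac{2sl}{d^2}.
\]
This proves \eqref{contract}.

For \eqref{energy} we use
$s|\delta T|^2+l|\delta E|^2=(|\delta W|^2+sl|\delta D|^2)/(s+l)$. We have
$W^+=W$ and $c^{-1}\delta D^+c=\delta D+2v\times D$, where
$v=(\varrho\,\delta W-W\times\delta W)/|c|^2$. The quadratic form
therefore increases by
\begin{equation}\label{incr}
\frac{4sl}{s+l}\big(\pair{v,D\times\delta D}+|v\times D|^2\big).
\end{equation}
From $\delta T\perp T$, $\delta E\perp E$ and $\pair{D,T}=|D|^2/2$ we
obtain
\begin{gather*}
|\pair{\delta W,D\times\delta D}|=(s+l)|\pair{D,\delta T\times\delta E}|
\le2(s+l)\theta^2|\delta T||\delta E|,\\
\pair{W,D}=\tfrac12(s-l)|D|^2,\qquad
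\pair{W,\delta D}=-\pair{D,l\,\delta T+s\,\delta E}.
\end{gather*}
By Lagrange's identity, the second line gives
\[
|\pair{W\times\delta W,D\times\delta D}|
\le2(s+l)\theta^2|\delta W|(|\delta T|+|\delta E|).
\]
Let $Q=|\delta T|+(l/d)|\delta E|$. Then $|\delta W|\le dQ$, $|v|\le2Q$
and $l(|\delta T|+|\delta E|)\le dQ$. Hence \eqref{incr} is at most
$C\theta^2sQ^2$.
\end{proof}

We now compare a polygon with a sweep that closes up only approximately.
Number the edges in the order of the sweep, let $d_\nu$ be the value of
$d$ for the $\nu$th edge, and let $\dist$ be the spherical distance.

\begin{thm}[Stability]\label{stable}
Assume $\sum s_\nu l/d_\nu^2\ge1$. Let $T_\nu,E_\nu$ be unit vectors with
$\dist(T_\nu,E_\nu)\le\theta\le\frac19$ and images $T_\nu^+,E_\nu^+$ under
\eqref{pass}. For a twisted polygon with the given labels and with edge
directions $\hat T_\nu$, put
\[
\delta^2=\sum s_\nu\dist(T_\nu,\hat T_\nu)^2,\qquad
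\eta=\sum\dist(E_\nu^+,E_{\nu+1}),\qquad R=3\delta+\sqrt l\,\eta .
\]
If $9R^2\le\theta^2\min(l,\min_\nu s_\nu)$, the polygon has a principal
Darboux transform. Its directions satisfy
$\dist(E_\nu,\hat E_\nu)\le3R/\sqrt l$ and
\[
\delta^+:=\Big(\sum s_\nu\dist(T_\nu^+,\hat T_\nu^+)^2\Big)^{1/2}
\le(1+C\theta^2)\delta+C\sqrt l\,\eta .
\]
\end{thm}

\begin{proof}
Start a sweep of the polygon at a vector $\hat E_0$. Write
\begin{gather*}
t_\nu=\dist(T_\nu,\hat T_\nu),\qquad x_\nu=\dist(E_\nu,\hat E_\nu),\\
y_\nu=\dist(E_\nu^+,\hat E_{\nu+1}),\qquad\alpha_\nu=1-s_\nu l/d_\nu^2 .
\end{gather*}
Then $t_\nu\le\theta$. As long as $x_\nu\le\theta$, Lemma~\ref{quad}
applies with $3\theta$ along the geodesic from $(T_\nu,E_\nu)$ to
$(\hat T_\nu,\hat E_\nu)$. By integration, \eqref{contract} and
\eqref{energy} hold for distances. In particular
\begin{equation}\label{step}
\sqrt l\,y_\nu\le\alpha_\nu\sqrt l\,x_\nu
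+3\sqrt{1-\alpha_\nu}\,\sqrt{s_\nu}\,t_\nu .
\end{equation}
Iterate this, and use the Cauchy--Schwarz inequality with
$\sum_{\mu<\nu}(1-\alpha_\mu)\alpha_{\mu+1}\cdots\alpha_{\nu-1}\le1$:
\[
\sqrt l\,x_\nu\le\alpha_0\cdots\alpha_{\nu-1}\sqrt l\,x_0+R
\qquad(0\le\nu\le N).
\]
If $\sqrt l\,x_0\le2R$, induction gives
$x_\nu\le3R/\sqrt l\le\theta$ for all $\nu$. Since
$\prod\alpha_\nu\le\exp(-1)$, the return map sends the cap
$\sqrt l\,x_0\le2R$ into itself, and its derivative there has norm at most
$\exp(-1)$. Its fixed point gives the principal transform.

For this periodic sweep,
$G:=l\sum(x_\nu^2-y_\nu^2)\le2l\eta\max x_\nu\le6R\sqrt l\,\eta$. By
\eqref{step} and convexity,
$ly_\nu^2\le\alpha_\nu lx_\nu^2+9s_\nu t_\nu^2$, so
$\sum s_\nu l^2x_\nu^2/d_\nu^2\le G+9\delta^2$. Summing \eqref{energy} now
yields $(\delta^+)^2\le\delta^2+G+C\theta^2(10\delta^2+G)$, and the claim
follows.
\end{proof}

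\section{Darboux Transformation of Smooth Curves}\label{smooth}

Fix an integer $p\ge2$ and a number $k>0$ that is small in terms of
$L,\sigma,M,t_*$ only. We call $\zeta\in\C$ \emph{admissible} if
\[
0<|\zeta|\le4k/p,\qquad|\Im\zeta|\ge|\zeta|^2/(4k).
\]
A \emph{$\zeta$-edge} of a framed curve is a field
$a=\Re\zeta+(\Im\zeta)E$, with $|E|=1$ and $\pair{E,T}\ge0$, that solves
\begin{equation}\label{bike}
a'=a^{-1}Ta-T
\end{equation}
on $\R$. We call $E$ its direction. The Darboux transform $D_\zeta\gamma$
is the curve $\tilde\gamma=\gamma+\vect a$, with tangent
$\tilde T=a^{-1}Ta$ and frame $\tilde F=a^{-1}F\zeta$.

\begin{lem}\label{exist}
Let $\zeta$ be admissible and $\norm q_\sigma\le4M$. There is exactly one
$\zeta$-edge, and $D_\zeta\gamma$ is a framed curve. Moreover:
\begin{enumerate}
\item $|E-T|+|\tilde T-T|+|\tilde F-F|\le C|\zeta|$ and
$\norm{E-T}_0\le Ck$.
\item $\tilde q=Uq+q_*$ with $\norm{q_*}_\sigma\le C|\zeta|$, where $U$ is
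the unimodular Fourier multiplier $(2+\kappa\zeta)/(2+\kappa\bar\zeta)$.
\item For two such curves,
$\Delta(D_\zeta\gamma,D_\zeta\hat\gamma)+\sup|E-\hat E|
\le C\Delta(\gamma,\hat\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z=1/\bar\zeta$ and $y=\Im z$, so that $|y|\ge1/(4k)$. The solutions
of \eqref{bike} conjugate to $\zeta$ are $a=g\zeta g^{-1}$ with $g'=Tgz$.
Writing $g=F(1+ju)f$ with complex $u,f$, we find
\begin{equation}\label{riccati}
u'+2izu=-q-\bar qu^2,\qquad
\tilde F^{-1}\tilde F'=j\tilde q,\quad
\tilde q=\frac\zeta{\bar\zeta}\Big(q-\frac{4yu}{1+u\bar u}\Big).
\end{equation}
The condition $\pair{E,T}\ge0$ means $|u|\le1$. The difference $w$ of two
such solutions satisfies $|w|'=(2y+O(M))|w|$ and is bounded on $\R$, so it
vanishes. This proves uniqueness, and hence that $a$ is periodic.

The operator $G=(\partial_x+2iz)^{-1}$ has symbol $-i/(\kappa+2z)$. Since
$|\kappa+2z|\ge2|y|\ge1$, we have $2|z|\le(1+|\kappa|)|\kappa+2z|$.
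Therefore
\[
\norm{Gf}_\sigma\le\norm f_\sigma/(2|y|),\qquad
|Gf|_\sigma\le|\zeta|\,\norm f_\sigma/2 .
\]
The map $u\mapsto-G(q+\bar qu^2)$ is a contraction of the ball
$\norm u_\sigma\le4M/|y|$. Its fixed point depends smoothly on $q$ and
$\zeta$, and $|u|_\sigma\le C|\zeta|$. This gives existence and (1). Next,
\[
\tilde q=\frac\zeta{\bar\zeta}\Big((1+4yG)q+4yG(\bar qu^2)
+\frac{4yu\cdot u\bar u}{1+u\bar u}\Big).
\]
The first term is $Uq$. By \eqref{tame},
$\norm{u^2}_\sigma+\norm{u\bar u}_\sigma\le C|\zeta|$, which bounds the
other two terms and proves (2). Finally, the fixed point equation gives
$\norm{u-\hat u}_0\le\norm{q-\hat q}_0/|y|$, and (3) follows from
\eqref{riccati}.
\end{proof}

By (2), a chain of at most $4p$ admissible transformations increases
$\norm q_\sigma$ by at most $Ck\le M$. This keeps all curves below within
the range of the lemma. By uniqueness, $\bar a$ is the $\bar\zeta$-edge of
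$D_\zeta\gamma$. It has the same direction as $a$, and
$D_{\bar\zeta}=D_\zeta^{-1}$.

\begin{thm}[Permutability]\label{permute}
Let $\zeta,\beta$ be admissible and $\norm q_\sigma\le3M$. Then
$D_\zeta D_\beta\gamma=D_\beta D_\zeta\gamma$ as framed curves. If
$\Im\beta>0$, then at each $x$ the $\zeta$-edges of $\gamma$ and
$D_\beta\gamma$ and the $\beta$-edges of $\gamma$ and $D_\zeta\gamma$ are
related by \eqref{pass}, in the roles of $a_\nu$, $a_{\nu+1}$, $b_\nu$,
$\tilde b_\nu$.
\end{thm}

\begin{proof}
Since $D_{\bar\zeta}=D_\zeta^{-1}$, it suffices to treat two parameters in
the upper half plane. If they are equal, the swap is the identity. Assume
$\zeta\ne\beta$. Let $a$ be the $\zeta$-edge of $\gamma$ and $\tilde b$
the $\beta$-edge of $D_\zeta\gamma$, and swap $(a,\tilde b)$ into
$(b,\tilde a)$. By Lemmas~\ref{quad} and~\ref{exist}, all four directions
are within $Ck$ of $T$.

Let $T_2$ be the tangent of $D_\beta D_\zeta\gamma$. By \eqref{bike}, the
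product $Q=(1+\lambda a)(1+\lambda\tilde b)
=(1+\lambda b)(1+\lambda\tilde a)$ satisfies
$Q'=\lambda(QT_2-TQ)$. Put $T_1=T+b'$, $r_1=Tb-bT_1$ and
$r_2=T_1\tilde a-\tilde aT_2$. The equation for $Q$ becomes
$r_1(1+\lambda\tilde a)+(1+\lambda b)r_2=0$, so $r_2=-r_1$ and
$r_1\tilde a=br_1$. As $\tilde a$ and $b$ are not conjugate,
$r_1=r_2=0$. Thus $b$ is the $\beta$-edge of $\gamma$, and $\tilde a$ is
the $\zeta$-edge of $D_\beta\gamma$. The curves agree because
$a+\tilde b=b+\tilde a$, and the frames agree because
$a\tilde b=b\tilde a$.
\end{proof}

The derivative of $D_\zeta$ with respect to its parameter generates the
hierarchy; compare \cite{KS,BLPT}. We need a quantitative form of this
fact. In the following lemma, vector fields take values in
$\R^3\otimes\C$. Products are extended bilinearly, and $\zeta$ acts on
such fields as a scalar.

\begin{lem}\label{derive}
Let $\zeta$ be admissible and $\norm q_\sigma\le3M$. Denote by a dot the
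derivative of $D_{\varepsilon\zeta}\gamma$ at $\varepsilon=1$. There is a
field $X$ along $\tilde\gamma=D_\zeta\gamma$ such that
\begin{equation}\label{var}
\dot{\tilde\gamma}=\Im(\zeta X),\quad
\dot{\tilde F}=-(\Im X)\tilde F,\quad
j\dot{\tilde q}=-2\big(\tilde T\times\Im(\zeta^{-1}X)\big)^{\tilde F}.
\end{equation}
With $X_\nu$ the hierarchy fields of $\tilde\gamma$,
\begin{equation}\label{expand}
\Big\|X-\sum_{\nu<n}\zeta^\nu X_\nu\Big\|_0\le(Cn|\zeta|)^n
\qquad(1\le n\le6p).
\end{equation}
\end{lem}

\begin{proof}
We have $\dot a=a+(\Im\zeta)\dot E$, so $a^{-1}\dot a=1+V$ with a vector
$V\perp E$. Put $X=E+E\times V+\sqrt{-1}\,V$. Then
\[
\pair{X,X}=\pair{E,X}=1,\qquad\Im X=\vect(a^{-1}\dot a),\qquad
\Im(\zeta X)=\vect\dot a .
\]
Since $a$ and $\zeta$ satisfy the same real quadratic equation, also
$\Im(\zeta^{-1}X)=\vect(a^{-2}\dot a)$. Differentiating \eqref{bike} gives
$\dot a'=[\tilde T,a^{-1}\dot a]$, and then
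$(a^{-1}\dot a)'=[\tilde T,a^{-2}\dot a]$. Together these say
\begin{equation}\label{killing}
X'=2\zeta^{-1}\tilde T\times X .
\end{equation}
The first two formulas in \eqref{var} follow from the definition of
$D_\zeta$. The third follows from \eqref{killing} and
$j\dot{\tilde q}=((\dot{\tilde F}\tilde F^{-1})')^{\tilde F}$.

Split fields into their parts tangent and normal to $\tilde\gamma$. On
normal components in the frame $\tilde F$, the operator
$\partial_x-2\zeta^{-1}i\times{}$ has a normal symbol whose eigenvalues
have modulus $|\kappa\pm2/\zeta|\ge1/(2k)$. Hence
\begin{equation}\label{apriori}
Z'-2\zeta^{-1}\tilde T\times Z=f\quad\Longrightarrow\quad
\norm{Z^\perp}_0\le Ck\big(\norm{Z^\parallel}_0+\norm f_0\big)
\end{equation}
for fields of finite norm. Apply this to $X$. Together with $\pair{E,X}=1$
and $\norm{E-\tilde T}_0\le Ck$, it gives $\norm{X-\tilde T}_0\le Ck$.

Now let $Y=\sum_{\nu\le n}\zeta^\nu X_\nu$ and $Z=X-Y$. Since
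$n|\zeta|\le24k$, Lemma~\ref{gevrey} gives $\norm{Y-\tilde T}_0\le Ck$ and
$\norm{1-\pair{Y,Y}}_0\le(Cn|\zeta|)^n$. From
$\pair{Z,X+Y}=1-\pair{Y,Y}$ we conclude
\[
\norm{Z^\parallel}_0\le Ck\norm Z_0+(Cn|\zeta|)^n .
\]
Also \eqref{apriori} holds with $f=-2\zeta^n\tilde T\times X_{n+1}$, and
$\norm f_0\le(Cn|\zeta|)^n$. For small $k$ the two inequalities give
$\norm Z_0\le(Cn|\zeta|)^n$. The term $\zeta^nX_n$ obeys the same bound.
\end{proof}

\section{Pad\'e Parameters}\label{pade}

Consider the reverse Bessel polynomial
\[
\vartheta(x)=\sum_{n=0}^p\frac{(2p-n)!\,p!}{(2p)!\,n!\,(p-n)!}(2x)^n,
\qquad\vartheta(i\lambda)=\prod_{j=1}^p(1+\lambda\omega_j).
\]
It is classical that $\vartheta(x)/\vartheta(-x)=e^{2x}+O(x^{2p+1})$, that
$x\vartheta''-2(x+p)\vartheta'+2p\vartheta=0$, and that the zeros
$x_j=-i/\omega_j$ are simple with $\Re x_j<0$ \cite{Grosswald,SV}. For
$p=1$ we have $\omega_1=i$. For $p=2$ we have
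$\omega_{1,2}=\frac i2\pm\frac1{2\sqrt3}$. Bounds of the following kind
are also classical, and we include the short proof.

\begin{lem}\label{zeros}
We have $\sum_j\Im\omega_j=1$ and $\sum_j\Im\omega_j^n=0$ for
$2\le n\le2p$. Moreover $\Im\omega_j\ge|\omega_j|^2$ and
$1/(2p)\le|\omega_j|\le2/p$.
\end{lem}

\begin{proof}
For real $\lambda$, the derivative of $\arg\vartheta(i\lambda)$ is
\[
\phi(\lambda)=\sum_j\frac{\Im\omega_j}{|1+\lambda\omega_j|^2}
=1+O(\lambda^{2p}).
\]
Its Taylor expansion gives the power sums. The polynomial
$|\vartheta(i\lambda)|^2(1-\phi)$ must equal
$\lambda^{2p}\prod|\omega_j|^2$, so $\phi\le1$. All terms of $\phi$ are
positive, and at $\lambda=-\Re(1/\omega_j)$ the $j$th term is
$|\omega_j|^2/\Im\omega_j$.

The differential equation gives $\sum_{n\ne j}x_j/(x_j-x_n)=x_j+p$. For a
zero of least modulus each term has real part at most $\frac12$. Hence all
zeros satisfy $|x_j|\ge(p+1)/2$.

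For the upper bound we may assume $\Im x_j\ge0$. The function
$w=x^{-p}e^{-x}\vartheta$ solves $w''=(1+p(p+1)/x^2)w$. On the ray
$x=x_j+te^{i\pi/4}$, $t\ge0$, it vanishes at both ends, and
$|x|^2\ge|x_j|^2/2$. Multiplying by $\bar w$ and integrating gives
$\int\Re(1+p(p+1)/x^2)|w|^2dt=0$. Therefore $|x_j|^2\le2p(p+1)\le4p^2$.
\end{proof}

For $0<\xi\le2k$ and $\tau=k^2/p$ we define
\[
\mathcal S_\xi=D_{\xi\omega_p}\cdots D_{\xi\omega_1},\qquad
\mathcal T_\tau=\prod_{j=1}^pD_{-\zeta_j}D_{\zeta_j},\qquad
\zeta_j^2=-2\tau\omega_j,\quad\Im\zeta_j>0 .
\]
All these parameters are admissible. For $\xi\omega_j$ this is immediate
from Lemma~\ref{zeros}. For $\zeta_j$ we have
\begin{equation}\label{timepar}
\frac kp\le|\zeta_j|\le\frac{2k}p,\qquad
\frac{\Im\zeta_j}{|\zeta_j|^2}\ge\frac{\tau\Im\omega_j}{|\zeta_j|^3}
\ge\Big(\frac{|\omega_j|}{8\tau}\Big)^{1/2}\ge\frac1{4k}.
\end{equation}

\begin{thm}[Consistency]\label{consistent}
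For a framed curve with $\norm q_\sigma\le2M$,
\begin{equation}\label{consS}
\Delta\big(\mathcal S_\xi\gamma,\gamma(\cdot+\xi)\big)\le(C\xi)^{2p+1}.
\end{equation}
For the solution satisfying \eqref{hyp}, and $0\le t\le t_*-\tau$,
\begin{equation}\label{consT}
\Delta\big(\mathcal T_\tau\gamma(\cdot,t),\gamma(\cdot,t+\tau)\big)
\le(Cp\tau)^{2p+1}.
\end{equation}
\end{thm}

\begin{proof}
Let $\mu_n=\sum\Im\zeta^n$, summed over the parameters of the chain. By
Lemma~\ref{zeros}, $\mu_n=0$ for $3\le n<n_0$, and $|\zeta|\le2\chi/p$ for
all parameters, where
\[
(\mu_1,\mu_2,n_0,\chi)=
\begin{cases}
(\xi,\;0,\;2p+1,\;\xi)&\text{for }\mathcal S_\xi,\\
(0,\;-4\tau,\;4p+2,\;k)&\text{for }\mathcal T_\tau.
\end{cases}
\]
Multiply all parameters by $\varepsilon\in(0,1]$. They remain admissible.
Call the resulting curve $\gamma_\varepsilon$. By Lemma~\ref{exist}(1),
(2) and dominated convergence, $\gamma_\varepsilon$ tends to the starting
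curve with respect to $\Delta$ as $\varepsilon\to0$.

By Theorem~\ref{permute}, each factor of the chain may be applied last.
Hence $\varepsilon\partial_\varepsilon$ of
$(\gamma_\varepsilon,F_\varepsilon,q_\varepsilon)$ is the sum of the
variations \eqref{var} over all factors, each taken along
$\gamma_\varepsilon$. In the three formulas of \eqref{var}, insert
\eqref{expand} with $n=n_0-1$, $n_0$ and $n_0+1$, respectively. The $X_\nu$
are real, so only $\mu_1$ and $\mu_2$ survive; the term with
$\zeta^{-1}$ drops out because $T\times X_0=0$. We obtain
\begin{align*}
\partial_\varepsilon\gamma_\varepsilon&=\mu_1X_0+\varepsilon\mu_2X_1+R_1,\\
\partial_\varepsilon F_\varepsilon
&=-(\mu_1X_1+\varepsilon\mu_2X_2+R_2)F_\varepsilon,\\
j\,\partial_\varepsilon q_\varepsilon
&=-(\mu_1X_1'+\varepsilon\mu_2X_2'+R_3)^{F_\varepsilon}.
\end{align*}
Since $n|\zeta|\le C\chi$ and powers of $p$ are bounded by $C^p$, the
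remainders satisfy
$\norm{R_\nu}_0\le\varepsilon^{-1}(C\varepsilon\chi)^{n_0}\le(C\chi)^{n_0}$.

For $\mathcal S_\xi$ these are the transport equations \eqref{shift} with
speed $\xi$ and small forcing. Integrating along characteristics gives
\eqref{consS}. For $\mathcal T_\tau$ they are the equations \eqref{nls} in
the time variable $t+\tau\varepsilon^2$, again with small forcing. The
linear Schr\"odinger group preserves $\norm\cdot_0$, and the cubic term is
Lipschitz on bounded sets. Duhamel's formula and Gronwall's lemma give
\[
\norm{q_\varepsilon-q(\cdot,t+\tau\varepsilon^2)}_0\le(Ck)^{4p+2}.
\]
This norm controls $X_1^F$ and $X_2^F$ pointwise. The same bound follows
for $F_\varepsilon$, and then for $\gamma_\varepsilon$.
\end{proof}

\section{An algorithm with exponential accuracy}\label{algorithm}

Choose nodes $0=x_0<\dots<x_J=L$ with spacings $h_m=x_{m+1}-x_m$. Our
polygons have $N=pJ$ edges. The $j$th edge of the $m$th cell has the label
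$h_m\omega_j$, so the total length is exactly $L$. Given a framed curve
$\gamma$, put
\[
\gamma_{m,j}=D_{h_m\omega_j}\cdots D_{h_m\omega_1}\gamma,\qquad
\gamma_{m,0}=\gamma .
\]
For the edge $\nu=(m,j)$, let $T_\nu[\gamma]$ be the direction at $x_m$ of
the $h_m\omega_j$-edge of $\gamma_{m,j-1}$.

\medskip
\begin{itemize}
\item[]\textbf{input:} the initial curve, the nodes $x_m$, the integer
$p$ and the time step $\tau$.
\item[]\textbf{start:} compute $T_\nu=T_\nu[\gamma(\cdot,0)]$ from
\eqref{riccati}. Let $v\in\R^3$ minimise $\sum s_\nu|T_\nu+v|$. Let $P^0$
be the polygon that starts at $\gamma(0,0)$ and has the edge directions
$(T_\nu+v)/|T_\nu+v|$.
\item[]\textbf{loop:} obtain $P^{n+1}$ from $P^n$ by the principal Darboux
transformations with parameters
$\zeta_1,-\zeta_1,\dots,\zeta_p,-\zeta_p$.
\end{itemize}
\medskip

The vector $v$ closes the polygon, as in \cite{CCRS}. Only the start
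involves smooth curves. Each transformation in the loop needs a product of
$N$ M\"obius maps, one quadratic equation and one sweep, hence $O(N)$
operations. For $p=1$ the edges are untwisted and
$\zeta_1=\sqrt\tau(-1+i)$, which is the double step of \cite{PSW}.

\begin{thm}[Convergence]\label{main}
Let $\gamma$ be the smoke ring flow of a real analytic closed curve, let
$t_*>0$, and let $\sigma,M$ be as in \eqref{hyp}. There are $C,h_0>0$,
depending only on $L,\sigma,M,t_*$, with the following property. Suppose
\[
p\ge2,\qquad h\le h_0,\qquad h^2\le h_m\le h,\qquad h^2\le p\tau\le h .
\]
Then the closed polygons $P^n$ exist for $n\tau\le t_*$, they share the
invariants of Theorem~\ref{laxthm}, and
\begin{equation}\label{error}
\max_m|P^n_{pm}-\gamma(x_m,n\tau)|\le(Ch)^{2p}\tau^{-3/2}.
\end{equation}
For $h\le\xi\le2h$, the principal transformations with parameters
$\xi\omega_1,\dots,\xi\omega_p$ can be applied to $P^n$. Vertex $pm$ of
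the result approximates $\gamma(x_m+\xi,n\tau)$ with the same bound.
\end{thm}

The points $x_m+\xi$ cover the whole curve. For fixed $p$ the order in $h$
is at least $2p-3$, and at least $2p-\frac32$ if $\tau=h/p$.

\begin{proof}
Put $k=\sqrt{p\tau}$, so that $h\le k\le\sqrt{h_0}$. We write $\Theta$ for
any quantity of the form $(Ch)^{2p}$. It absorbs constants, powers of $p$
and factors $C^p$. We compare the polygon with a \emph{reference curve}
$\Gamma$, which at the beginning of the $n$th time step is
$\gamma(\cdot,n\tau)$. Whenever the polygon is transformed, we apply the
smooth transformation with the same parameter to $\Gamma$. Thus
$\norm q_\sigma\le2M$ for $\Gamma$ and for all $\Gamma_{m,j}$. If
$\hat P$ is the current polygon, with directions $\hat T_\nu$, put
\[
\delta^2=\sum s_\nu\dist(T_\nu[\Gamma],\hat T_\nu)^2,\qquad
\pi_*=\max_m|\hat P_{pm}-\Gamma(x_m)| .
\]

\emph{The start.} By \eqref{consS}, the vectors $s_\nu T_\nu$ of the $m$th
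cell add up to $\gamma(x_{m+1},0)-\gamma(x_m,0)$ with an error of at most
$(Ch_m)^{2p+1}$. Hence $|\sum s_\nu T_\nu|\le\Theta$. This sum is the
gradient at $0$ of the convex function $\sum s_\nu|T_\nu+v|$. By
Lemma~\ref{exist}(1), the Hessian at $0$ differs by $O(h)$ from
$\int_0^L(I-TT^{\mathsf t})\,dx$. That matrix is at least $I/C$, because
the curvature is bounded and every component of $T$ vanishes somewhere on
a closed curve. The third derivatives are bounded for $|v|\le\frac12$. By
the inverse function theorem, the minimiser satisfies $|v|\le\Theta$. The
gradient vanishes there, so $P^0$ is closed. Initially, therefore,
$\delta+\pi_*\le\Theta$.

\emph{One transformation.} Let the parameter be $\zeta=\pm\zeta_j$, and
let $l=|\Im\zeta|$. We apply Theorem~\ref{stable} with
$T_\nu=T_\nu[\Gamma]$. For $\nu=(m,j')$, let $E_\nu$ be the direction at
$x_m$ of the $\zeta$-edge of $\Gamma_{m,j'}$ if $\Im\zeta>0$, and of
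$\Gamma_{m,j'-1}$ if $\Im\zeta<0$. By Lemma~\ref{exist}(1) we may take
$\theta=Ck/p$ with $C\ge1$.

By Theorem~\ref{permute}, $T_\nu^+=T_\nu[D_\zeta\Gamma]$, and the
reference sweep is exact inside each cell. Between two cells the defect is
the distance between the directions of the $\zeta$-edges of
$\mathcal S_{h_m}\Gamma$ and of $\Gamma(\cdot+h_m)$ at $x_m$. By
\eqref{consS} and Lemma~\ref{exist}(3) it is at most $(Ch_m)^{2p+1}$.
Hence $\eta\le\Theta$.

By \eqref{timepar}, $k/(4p^2)\le l\le2\sqrt\tau$ and $d_\nu\le4k/p$, so
$\sum s_\nu l/d_\nu^2\ge L/(64k)\ge1$. Assume for the moment that the
smallness condition on $R$ holds. Since $\theta^2\le C\tau/p$,
Theorem~\ref{stable} gives
\begin{equation}\label{recursion}
\delta^+\le(1+C\tau/p)\,\delta+\tau^{1/4}\Theta,\qquad
\pi_*^+\le\pi_*+C\tau^{1/4}(\delta+\Theta).
\end{equation}
For the second inequality, note that a node moves by $\pm l\hat E_\nu$.
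The vector $\hat E_\nu$ is within $3R/\sqrt l+\eta$ of the direction in
which $\Gamma(x_m)$ moves.

\emph{The end of a time step.} We replace
$\Gamma=\mathcal T_\tau\gamma(\cdot,n\tau)$ by
$\gamma(\cdot,(n+1)\tau)$. By \eqref{consT} and $p$ applications of
Lemma~\ref{exist}(3), this changes $\delta$ and $\pi_*$ by at most
$C^p(Cp\tau)^{2p+1}\le\tau\Theta$.

\emph{Summation.} There are at most $2pt_*/\tau$ transformations, so the
product of the factors $1+C\tau/p$ is bounded by a constant. Hence
\eqref{recursion} yields
\[
\delta\le\Theta\tau^{-3/4},\qquad\pi_*\le\Theta\tau^{-3/2},
\]
with constants that do not depend on $h_0$. It remains to check the
smallness condition along the way. The bound on $\delta$ gives
$R\le\Theta h^{-3/2}$. Lemma~\ref{zeros} and \eqref{timepar} show that $l$
and all $s_\nu$ are at least $h^2/(4p^2)$, and $\theta\ge h/p$. So it
suffices that $\Theta h^{-7/2}\le1$. For $p\ge2$ the left side is at most
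$(Ch^{1/4})^p$. The condition therefore holds for all $p$ if $h_0$ is
small, and \eqref{error} follows by induction.

\emph{Other points.} For the parameters $\xi\omega_j$ we have
$h/(4p^2)\le l\le4\sqrt\tau$ and $d_\nu\le6h/p$, so
$\sum s_\nu l/d_\nu^2\ge L/(144h)\ge1$. The argument above applies to
these $p$ further transformations and gives \eqref{recursion} again. The
final reference curve is $\mathcal S_\xi\gamma(\cdot,n\tau)$, and
\eqref{consS} finishes the proof.
\end{proof}

\begin{cor}
Fix a sufficiently fine uniform mesh and let $\tau=h/p$. As $N=pJ$ tends
to infinity, the polygons determine $\gamma(\cdot,n\tau)$, $n\tau\le t_*$,
with uniform error $O(e^{-cN})$ for some $c>0$. The loop reaches accuracy
$\epsilon$ with $O(\log^3(1/\epsilon))$ arithmetic operations and square
roots.
\end{cor}

\begin{proof}
Choose $h$ with $Ch<1$ in \eqref{error}. The loop performs $O(p^2)$
transformations, each at cost $O(N)$.
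\end{proof}

A twisted polygon is described by $4N$ real numbers. The antipodal
argument of \cite{DHM} shows that so many numbers cannot give a better
rate, even at time $0$.

\begin{prop}
For each $t_*$ there are $C>0$ and a family of closed curves of length
$2\pi$, all satisfying \eqref{hyp} with the same $\sigma$ and $M$, with
the following property. For every $N$, every map from this family to
$\R^{4N}$ that is continuous in the $C^\infty$ topology takes the same
value on two curves $\gamma,\hat\gamma$ with
$\sup|\gamma-\hat\gamma|\ge e^{-CN}$.
\end{prop}

\begin{proof}
For $w\in\R^{4N+1}$ with $|w|=e^{-C_1N}$, put $f_w=\sum_jw_j\cos2jx$. Let
$\gamma_w$ be the plane curve with $\gamma_w(0)=0$ and
$\gamma_w'=e^{i(x+f_w)}$. It is closed because
$\gamma_w'(x+\pi)=-\gamma_w'(x)$. Its $q$ is a constant unit multiple of
$(1+f_w')/2$. For large $C_1$ we have $\norm q_1\le1$ and $|f_w|\le1$ for
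all $N$ and $w$, so the proof of Proposition~\ref{analytic} gives a common
$\sigma$ and $M$. By the Borsuk--Ulam theorem, the map takes the same
value on some pair $\gamma_w,\gamma_{-w}$. Their difference $Y$ satisfies
$|Y'|=2|\sin f_w|\ge|f_w|$. Hence
$\pi|w|^2\le\int|Y'|^2=-\int\pair{Y,Y''}\le C\sup|Y|$.
\end{proof}

\begin{remark}
The bound \eqref{error} concerns every $p$th vertex. The vertices in
between carry the information about the rest of the curve, but need not
lie equally close to it. We do not claim that the factor $\tau^{-3/2}$ is
sharp. The results are for the flow \eqref{flow} in exact arithmetic. They
do not cover the coupling to the Biot--Savart velocity used in \cite{PSW}.
\end{remark}

\end{document}
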